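\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title{Paying for the Shortfall:\\
A Short Proof of Contract Implementability with Private Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, D\"utting and Talgam-Cohen characterized the allocation rules that a
principal can implement when an agent has both a hidden action and a private
cost per unit-of-effort. A rule is implementable exactly when no deviation
plan reproduces the truthful outcome distributions at a lower joint cost.
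Their proof applies linear programming (LP) duality and then normalizes the
dual solution, once for discrete types and once for continuous types.

We give a short, self-contained proof of both characterizations. We minimize
the joint cost plus a quadratic penalty for missing the truthful outcome
distributions, and pay for each outcome in proportion to its shortfall. One
derivative and one convergent subsequence show that these payments implement
the rule. No duality, separation or minimax theorem is used, and nothing has
to be normalized.
\end{abstract}

\section{Introduction}

Mechanism design asks which allocation rules can be supported by payments when
an agent has a hidden type~\cite{Myerson81}. Contract theory asks which
actions can be supported by payments when the action is
hidden~\cite{GH83,HK91}. Alon, D\"utting and Talgam-Cohen~\cite{ADT21} study
the two questions together. Their agent reports a cost per unit-of-effort,
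receives a payment scheme, and privately chooses an action. Their main result
identifies the only obstruction to implementability: a \emph{deviation plan},
in which the types randomize over reports and actions so as to produce the
truthful outcome distributions at a lower total cost.

\paragraph{\bf The need for a direct proof.}
It is immediate that such a plan rules out implementation. The content of the
theorem is that payments exist when there is no such plan. In~\cite{ADT21}
this is deduced from strong LP duality. A dual solution need not consist of
probability distributions, so a further lemma turns it into a plan. Continuous
types require a reduction with extra indifference constraints, a second
primal--dual pair, and a second normalization lemma.

\paragraph{\bf Payments from shortfalls.}
We work with plans from the start. Suppose that the payment for each outcome
rises when that outcome is produced less often than under truthfulness. If it
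rises steeply, the types settle on a plan that is optimal for them and whose
outcomes are nearly the truthful ones. Since each type has finitely many
options, some plan with \emph{exactly} the truthful outcomes is then optimal
as well. Truthfulness collects the same payments as this plan. So if it costs
no more, it too is optimal.

\subsection{Our Results}

We turn this outline into a proof of the following theorem
of~\cite{ADT21}.

\begin{theorem*}[Informal; see Theorems~\ref{thm:disc} and~\ref{thm:cont}]
Payments that implement an allocation rule exist if and only if every
deviation plan that covers the truthful outcome distributions is at least as
costly as truthfulness. For continuous types, the rule must be monotone, and
the plans need involve only the endpoints of its intervals.
\end{theorem*}

Both cases come from Proposition~\ref{prop:main}, whose proof has three short
steps. The discrete theorem is a special case of it. The continuous theorem
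needs one more observation: types that are assigned the same action can be
offered the same payments. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Proof in \cite{ADT21} & This paper\\
\midrule
Existence of payments & Strong LP duality (cited) & Proved directly\\
Primal--dual pairs & Two & None\\
Normalization of weights & Lemmas B.1 and B.2 & Not needed\\
Continuous reduction & Adds indifference constraints & Adds no constraints\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Related Work}

The two theorems we prove are Theorems~3.4 and~3.8 of~\cite{ADT21}. The
notion of a deviation plan, and the idea of representing an interval of types
by its two endpoints, are taken from that paper. The continuous theorem is
restated in~\cite{ADLT}. The case of a single type is due to Hermalin and
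Katz~\cite{HK91}, and the recent exposition~\cite{DFT26} also derives it from
LP duality. Rahman~\cite{Rahman} extends Rochet's theorem~\cite{Rochet87} to
a general principle, that implementability amounts to profitable deviations
being detectable, by viewing the agent's gains as payoffs in a zero-sum game.
Proposition~\ref{prop:main} is a finite instance of this principle.

Quadratic penalties are a classic tool in optimization. McShane~\cite{McShane73}
uses them to prove the Lagrange multiplier rule, and
Bertsekas~\cite{Bertsekas75} shows that for linear programs a single penalized
minimization yields exact multipliers. Closest in method is the work of
Korman, McCann and Seis~\cite{KMS}, who prove LP duality by establishing a
duality theorem for the penalized problem and passing to the limit. We form no
dual problem, and we compare supports instead of taking a limit of
multipliers. Our last step is the familiar argument that equilibrium prices
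support every optimal assignment~\cite{SS71}. We claim no novelty for these
techniques. Our contribution is the short route they give to the
characterization, and none of the results above is used in it.

\section{Model}\label{sec:model}

We recall the parts of the model of~\cite{ADT21} that bear on
implementability. The principal's rewards and the distribution over types
play no role.

\begin{notation}
We write $[n]=\{0,\dots,n\}$. Inner products and norms are Euclidean, and
inequalities between vectors are coordinatewise.
\end{notation}

\subsection{Single-Parameter Principal-Agent Instance}

Action $k\in[n]$ takes $\gamma_k$ units of effort and yields outcome
$j\in[m]$ with probability $F_{k,j}$. Actions are indexed so that
$0=\gamma_0<\dots<\gamma_n$.\footnote{Strictness is used only to show that
implementable rules are monotone, where~\cite{ADT21} relies on it too. If two
actions take equal effort, the same argument shows that the \emph{effort}
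$\gamma_{x(c)}$ is monotone, but the index $x(c)$ need not be. All other
statements below hold with ties.}
An agent of type $c$ incurs cost $\gamma_kc$ for action $k$. The type space
$C\subseteq\mathbb R_{\ge0}$ is either a finite set (\emph{discrete types})
or an interval $[\underline c,\bar c]$ with $\underline c<\bar c$
(\emph{continuous types}).

\subsection{Contracts}

An \emph{allocation rule} $x:C\to[n]$ recommends an action for each report.
A \emph{payment rule} $t:C\to\mathbb R^{m+1}_{\ge0}$ pays $t^{c}_j$ for
outcome $j$ after report $c$. Let $T^c_k=\sum_jF_{k,j}t^c_j$ be the expected
payment for report $c$ and action $k$.

\begin{definition}
A payment rule $t$ \emph{implements} $x$ if
\begin{equation}\label{eq:IC}
T^c_{x(c)}-\gamma_{x(c)}c\;\ge\;T^{c'}_k-\gamma_kc
\qquad\text{for all }c,c'\in C\text{ and }k\in[n].
\end{equation}
The rule $x$ is \emph{implementable} if some payment rule implements it.
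\end{definition}

These are the constraints (LP1) of~\cite{ADT21}. In particular, an
indifferent agent follows the recommendation.

\section{Characterization of Contract Implementability}

Section~\ref{sec:plans} sets up notation that covers both kinds of type
space. Section~\ref{sec:disc} contains the main argument and the discrete
theorem, and Section~\ref{sec:cont} derives the continuous theorem.

\subsection{Properties of Deviation Plans}\label{sec:plans}

A \emph{population} consists of a finite set of agents and a finite set $P$
of reports. An \emph{option} is a pair $(p,k)\in P\times[n]$ of a report and
an action. Each agent $a$ has a type $c_a\ge0$ and a prescribed option.
Several agents may be prescribed the same report. Given \emph{payments}
$t\in\mathbb R^{P\times[m]}$, agent $a$ gets utility
$\sum_jF_{k,j}t^p_j-\gamma_kc_a$ from option $(p,k)$.

A \emph{plan} $\lambda$ gives each agent $a$ a probability distribution
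$(\lambda_{(a,p,k)})_{p,k}$ over options. The plans form a compact convex
set. In the \emph{truthful plan} $\tau$, every agent takes his prescribed
option. The \emph{outcome vector} and the \emph{joint cost} of a plan are
the linear functions
\[
Q(\lambda)_{p,j}=\sum_{a,k}\lambda_{(a,p,k)}F_{k,j},
\qquad
K(\lambda)=\sum_{a,p,k}\lambda_{(a,p,k)}\gamma_kc_a\;\ge0 .
\]
The agents' total expected utility is
\[
U_t(\lambda)=\langle t,Q(\lambda)\rangle-K(\lambda),
\]
and $\lambda$ is a \emph{best response} to $t$ if it maximizes $U_t$ among
all plans. Because the agents choose separately, we have:
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.8\textwidth}{\emph{A plan is a best response to $t$ if and only if
each agent puts weight only on options that maximize his own utility.}}
\end{equation}

\subsection{Characterization for Discrete Types}\label{sec:disc}

\begin{theorem}[Discrete characterization~\cite{ADT21}]\label{thm:disc}
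Let $C$ be finite. A rule $x:C\to[n]$ is implementable if and only if no
weights $\lambda_{(c,c',k)}\ge0$ ($c,c'\in C$, $k\in[n]$), with
$\sum_{c',k}\lambda_{(c,c',k)}=1$ for every $c$, satisfy both of the
following:
\begin{enumerate}
\item {\sc Weakly dominant distributions:}
\[
\sum_{c',k}\lambda_{(c',c,k)}F_{k,j}\ge F_{x(c),j}
\qquad\text{for all }c\in C,\ j\in[m].
\]
\item {\sc Strictly lower joint cost:}
\[
\sum_{c,c',k}\lambda_{(c,c',k)}\gamma_kc<\sum_c\gamma_{x(c)}c.
\]
\end{enumerate}
\end{theorem}

The weights form a plan, and the two conditions compare its outcome vector
and joint cost with those of truthfulness. We prove the corresponding
statement for every population.

\begin{proposition}\label{prop:main}
The truthful plan $\tau$ is a best response to some payments $t\ge0$ if and
only if no plan $\lambda$ has $Q(\lambda)\ge Q(\tau)$ and
$K(\lambda)<K(\tau)$.
\end{proposition}

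\begin{proof}
Such a plan has $U_t(\lambda)>U_t(\tau)$ for every $t\ge0$, which gives one
direction. Suppose now that there is no such plan. For $N=1,2,\dots$, let
$\lambda^N$ be a plan that minimizes
\[
\Phi_N(\lambda)=K(\lambda)+\frac N2\,\bigl\|Q(\tau)-Q(\lambda)\bigr\|^2,
\qquad\text{and set}\qquad
t^N=N\bigl(Q(\tau)-Q(\lambda^N)\bigr).
\]

\emph{Step 1: $\lambda^N$ is a best response to $t^N$.}
For any plan $\mu$, the derivative of $\Phi_N((1-s)\lambda^N+s\mu)$ at $s=0$
is non-negative by minimality. This derivative equals
\[
K(\mu)-K(\lambda^N)-\bigl\langle t^N,\,Q(\mu)-Q(\lambda^N)\bigr\rangle
=U_{t^N}(\lambda^N)-U_{t^N}(\mu).
\]

\emph{Step 2: for some $N$, a plan $\lambda$ with $Q(\lambda)=Q(\tau)$ is a
best response to $t^N$.}
Let $\lambda$ be the limit of a convergent subsequence of $(\lambda^N)$. From
$\Phi_N(\lambda^N)\le\Phi_N(\tau)=K(\tau)$ we get
$\|Q(\tau)-Q(\lambda^N)\|^2\le2K(\tau)/N$, so $Q(\lambda)=Q(\tau)$. Plans
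have finitely many coordinates, so we can fix an $N$ in the subsequence such
that $\lambda^N$ is positive wherever $\lambda$ is positive. By Step~1
and~\eqref{eq:star}, $\lambda$ is a best response to $t^N$.

\emph{Step 3: $\tau$ is a best response to $t^N$.}
Since $Q(\lambda)=Q(\tau)$, our assumption gives $K(\tau)\le K(\lambda)$, and
hence $U_{t^N}(\tau)\ge U_{t^N}(\lambda)$. Finally, adding a large constant
to all payments makes them non-negative and changes no agent's preferences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Take one agent and one report for each $c\in C$, and prescribe $(c,x(c))$ to
the agent of type $c$. By~\eqref{eq:star}, a payment rule implements $x$
exactly when $\tau$ is a best response to it. Conditions~1 and~2 read
$Q(\lambda)\ge Q(\tau)$ and $K(\lambda)<K(\tau)$, so
Proposition~\ref{prop:main} applies.
\end{proof}

The following example shows that the payments can be exact even though no
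$\lambda^N$ is truthful.

\begin{example}
A single agent of type $c>0$ is prescribed action $1$, where $n=m=1$,
$\gamma_1=1$, and action $k$ always yields outcome $k$. A plan that shirks
with probability $s$ has $\Phi_N=c(1-s)+Ns^2$. For $N\ge c/2$ the minimum is
at $s=c/(2N)$, so $t^N=(-c/2,\,c/2)$. Adding $c/2$ gives the contract
$(0,c)$, which exactly reimburses the agent's effort.
\end{example}

\subsection{Characterization for Continuous Types}\label{sec:cont}

Let $C=[\underline c,\bar c]$. A rule $x$ is \emph{monotone} if it is
non-increasing. It is \emph{monotone piecewise constant} if, in addition,
there are breakpoints $\underline c=z_0<\dots<z_{\ell+1}=\bar c$ with
$\ell\le n$ such that $x$ is constant on each of
\begin{equation}\label{eq:blocks}
B_0=[z_0,z_1),\quad\dots,\quad B_{\ell-1}=[z_{\ell-1},z_\ell),\quad
B_\ell=[z_\ell,z_{\ell+1}].
\end{equation}
A monotone rule takes at most $n+1$ values, so it has this form except
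possibly at the breakpoints. Following~\cite[Definition~3.3]{ADT21}, we adopt
the convention that its values there are as in~\eqref{eq:blocks}. The remark
after the proof treats other values.

\begin{theorem}[Continuous characterization~\cite{ADT21}]\label{thm:cont}
Every implementable rule is monotone, and hence monotone piecewise constant.
A monotone piecewise constant rule $x$ is implementable if and only if no
weights $\lambda_{(R,i,i',k)},\lambda_{(L,i+1,i',k)}\ge0$ ($i\in[\ell]$,
$i'\in[\ell+1]$, $k\in[n]$), with
$\sum_{i',k}\lambda_{(R,i,i',k)}=\sum_{i',k}\lambda_{(L,i+1,i',k)}=1$ for
every $i$, satisfy both of the following:
\begin{enumerate}
\item {\sc Weakly dominant distributions:}
\[
\sum_{i'\in[\ell],\,k}\tfrac12
\bigl(\lambda_{(R,i',i,k)}+\lambda_{(L,i'+1,i,k)}\bigr)F_{k,j}
\ge F_{x(z_i),j}
\qquad\text{for all }i\in[\ell],\ j\in[m].
\]
\item {\sc Strictly lower joint cost:}
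\[
\sum_{i,i',k}\gamma_k
\bigl(\lambda_{(R,i,i',k)}z_i+\lambda_{(L,i+1,i',k)}z_{i+1}\bigr)
<\sum_{i\in[\ell]}\gamma_{x(z_i)}(z_i+z_{i+1}).
\]
\end{enumerate}
\end{theorem}

\paragraph{\bf The discretization.}
Let $C$ be any bounded type space, partitioned into finitely many non-empty
\emph{blocks} $B_p$, $p\in P$, such that $x$ takes a single value $k_p$ on
$B_p$. The \emph{endpoint population} has report set $P$ and two agents for
each block. Their types are $\inf B_p$ and $\sup B_p$, and both are
prescribed $(p,k_p)$.

\begin{lemma}\label{lem:endpoints}
The rule $x$ is implementable if and only if the truthful plan of the
endpoint population is a best response to some payments $t\ge0$.
\end{lemma}

\begin{proof}
First, an implementable $x$ is implemented by a payment rule that is constant
on each block. Indeed, let $t$ implement $x$ and pick $w_p\in B_p$. For
$c\in B_p$, type $w_p$ does not gain by reporting $c$ and taking action
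$k_p$, so $T^{w_p}_{k_p}\ge T^c_{k_p}$. Replacing $t^c$ by $t^{w_p}$, for all
$p$ and $c\in B_p$, therefore lowers no type's truthful utility. It also
creates no new deviation, so~\eqref{eq:IC} still holds.

Second, fix one payment vector per block. The types $c$ for which $(p,k_p)$
is an optimal option are defined by weak inequalities that are affine in $c$,
so they form a closed convex set. This set contains $B_p$ if and only if it
contains $\inf B_p$ and $\sup B_p$. The lemma now follows
from~\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Monotonicity is the standard argument~\cite{Myerson81}. For $c<c'$, add the
two constraints~\eqref{eq:IC} in which each of these types imitates the
other's report and action. This gives
$(\gamma_{x(c)}-\gamma_{x(c')})(c'-c)\ge0$, so $x(c)\ge x(c')$.

Now let $x$ be monotone piecewise constant, and form the endpoint population
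of the blocks~\eqref{eq:blocks}. Call the two agents of block $i$ by the
names $(R,i)$ and $(L,i+1)$; their types are $z_i$ and $z_{i+1}$. Summing
Condition~1 over $i$ and $j$ shows that the reports in $[\ell]$ carry weight
at least $2(\ell+1)$. This is all the weight there is, so report $\ell+1$ is
unused and the weights are plans of the endpoint population. Since
$Q(\tau)_{i,j}=2F_{x(z_i),j}$, Conditions~1 and~2 read
$Q(\lambda)\ge Q(\tau)$ and $K(\lambda)<K(\tau)$.
Lemma~\ref{lem:endpoints} and Proposition~\ref{prop:main} complete the proof.
\end{proof}

\begin{remark}
Imposing the convention at the breakpoints preserves implementability. An
implementable rule stays implementable when the breakpoints are deleted from
$C$, and the open intervals $(z_i,z_{i+1})$ have the same endpoint population
as~\eqref{eq:blocks}, so Lemma~\ref{lem:endpoints} applies. To test a rule
that does not follow the convention, take its level sets as the blocks.
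\end{remark}

\section{Conclusion}

Both characterizations of~\cite{ADT21} follow from one minimization over
deviation plans, in which the scaled shortfall of each outcome serves as its
payment. The argument for Proposition~\ref{prop:main} does not use the form
$\gamma_kc$ of the costs, which enters only in the passage to continuous
types. With Lemma~\ref{lem:endpoints}, it gives an exact test for every
allocation rule on every bounded type space. The proof is not meant as an
algorithm: the polynomial-time results of~\cite{ADT21} still come from solving
the incentive constraints as a linear program.

\end{document}
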